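\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\Hp}{\mathcal H^p}
\newcommand{\Ap}{\mathcal A^p}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Euler products and point evaluation]{Euler products and point evaluation
on weighted Bergman spaces of Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The norm of point evaluation on the weighted Bergman spaces $\Ap_\alpha$ of
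Dirichlet series was determined, up to constants, by G\'omez-Cabello, Lef\`evre
and Queff\'elec by means of fractional integration. We give a short direct proof
of their theorem. The lower estimate comes from testing the functional on a
difference of two finite Euler products, and the same computation covers all
$p\geq1$ and all $\alpha>-1$.
\end{abstract}

\maketitle

\section{Introduction}

The Hardy spaces $\Hp$ of Dirichlet series go back to Hedenmalm, Lindqvist and
Seip \cite{HLS} for $p=2$, and to Bayart \cite{Ba} for $1\leq p<\infty$. Their
Bergman counterparts appear in the work of McCarthy \cite{Mc} in the Hilbert
case, and in that of Bailleul and Lef\`evre \cite{BL} in general. The Bergman
space $\Ap_\mu$ is obtained by averaging the Hardy norms of horizontal
translates against a measure $\mu$ on $(0,\infty)$. The standard choice is
\[
d\mu_\alpha(u)=\frac{2^{\alpha+1}}{\Gamma(\alpha+1)}\,u^{\alpha}e^{-2u}\,du,
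\qquad \alpha>-1,
\]
and the corresponding space is written $\Ap_\alpha$. An additional subscript
$\infty$ indicates the subspace of series without constant term.

All these spaces consist of functions on the half-plane
$\C_{1/2}=\{s:\Re s>1/2\}$, and one wants to know how fast the norm of
$\delta_s:f\mapsto f(s)$ grows as $\sigma=\Re s$ approaches $1/2$. On $\Hp$ this
norm equals $\zeta(2\sigma)^{1/p}$ (see \cite{Ba,CG}), and
$\zeta^{2/p}(\sigma+\cdot)$ is an extremal function at the point $\sigma$.
On $\Ap_\alpha$ the answer is
\begin{equation}\label{goal}
\|\delta_s\|_{(\Ap_\alpha)^*}\approx
\Big(\frac{\sigma}{\sigma-1/2}\Big)^{\frac{\alpha+2}{p}},\qquad s\in\C_{1/2}.
\end{equation}
Bailleul and Lef\`evre proved the upper estimate \cite[Corollary 1]{BL}. They
obtained the lower one for $p=1,2$ from reproducing kernels, and for $p>1$ and
$-1<\alpha<0$ by testing on partial sums of $\zeta^{2/p}(\sigma+\cdot)$. The
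full statement is due to G\'omez-Cabello, Lef\`evre and Queff\'elec
\cite[Theorem 5.2]{GLQ}. They show that the Riemann--Liouville operator of order
$t$ is an isomorphism from $\Ap_{\alpha+tp,\infty}$ onto $\Ap_{\alpha,\infty}$.
They then transfer the lower estimate from negative values of $\alpha$ to the
others, using the upper estimate to absorb an error term.

Our purpose is to prove their theorem with an explicit test function. The
extremal function of $\Hp$ cannot serve when $\alpha>0$, since its constant term
alone keeps its Bergman norm above $1$. We therefore subtract from it its own
Euler product over the primes up to $X$, where $\log X$ is a small multiple of
$(\sigma-1/2)^{-1}$. This changes the value at $\sigma$ and the bound for the
Hardy norm by constant factors only. It also cancels every coefficient of index
$n\leq X$, so the Bergman norm of the difference is smaller than its Hardy norm
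by a factor $(\log X)^{-(\alpha+1)/p}$. This is the factor needed in
\eqref{goal}.

The proof uses no fractional integration, no isomorphism between Bergman spaces
and no previously known case of \eqref{goal}. The lower estimate rests on the
Poisson kernel and Mertens' product formula. These tools are classical, as is the
restriction to the first primes (Bohr's \emph{Abschnitt}), and the idea of
testing on $\zeta^{2/p}$ comes from \cite{BL}. What we have not seen elsewhere is
the use of the difference of Euler products in this problem.

Section \ref{spaces} fixes the definitions and states the two results that we
quote. The test functions are studied in Section \ref{euler}, and the theorem is
proved in Section \ref{main}.

Throughout, $1\leq p<\infty$ is fixed and the letter $q$ runs over the primes.
We write $A\lesssim B$ when $A\leq CB$ with $C$ independent of $s$, and
$A\approx B$ when $A\lesssim B\lesssim A$.

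\section{The spaces \texorpdfstring{$\Hp$}{Hp} and
\texorpdfstring{$\Ap_\mu$}{Ap}}\label{spaces}

\subsection{The Hardy norm}
We shall only compute with the algebra $\W$ of Dirichlet series
$f(s)=\sum_{n\geq1}a_nn^{-s}$ such that $\sum|a_n|<\infty$. For $f\in\W$ and
$\Re z\geq0$, put $f_z(s)=f(s+z)$.

Let $\T^\infty$ be the compact group of completely multiplicative maps
$\chi:\N\to\T$. Under its Haar probability measure $m_\infty$, the values
$\chi(q)$ are independent and uniformly distributed on the unit circle $\T$.
The Hardy norm of $f\in\W$ is
\[
\|f\|_{\Hp}=\Big(\int_{\T^\infty}\Big|\sum_{n\geq1}a_n\chi(n)\Big|^p
\,dm_\infty(\chi)\Big)^{1/p}.
\]
Since $n\mapsto n^{-i\tau}$ is an element of $\T^\infty$, the invariance of
$m_\infty$ gives
\begin{equation}\label{vertical}
\|f_{i\tau}\|_{\Hp}=\|f\|_{\Hp},\qquad \tau\in\R.
\end{equation}

\subsection{The Bergman norm}
Let $\mu$ be a probability measure on $(0,\infty)$ such that $\mu((0,r])>0$ for
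all $r>0$. The space $\Ap_\mu$ is the completion of the Dirichlet polynomials for
the norm
\begin{equation}\label{norm}
\|f\|_{\Ap_\mu}=\Big(\int_0^\infty\|f_u\|_{\Hp}^p\,d\mu(u)\Big)^{1/p}.
\end{equation}
For $s\in\C_{1/2}$, the functional $\delta_s$ extends by continuity from the
polynomials to $\Ap_\mu$; its boundedness is proved again in \eqref{upper} below.

Both \eqref{norm} and $|f(s)|$ are at most $\sum|a_n|$. Approximating by partial
sums, we see that every $f\in\W$ belongs to $\Ap_\mu$, has norm \eqref{norm} and
satisfies $\delta_s(f)=f(s)$. It belongs to $\Ap_{\mu,\infty}$ if $a_1=0$. By
\eqref{vertical}, the norm of $\delta_s$ on either space depends only on $\Re s$.

\subsection{Two classical estimates}
The first will be used only for the upper bound.

\begin{theorem}[{\cite[Theorem 3]{Ba}, after \cite{CG}}]\label{bayart}
For every Dirichlet polynomial $P$ and every $s\in\C_{1/2}$,
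\[
|P(s)|^p\leq\zeta(2\Re s)\,\|P\|_{\Hp}^p .
\]
\end{theorem}

This is the inequality $|g(z)|^p\leq(1-|z|^2)^{-1}\|g\|_{H^p}^p$ of the unit
disc, applied in turn to each of the variables $z_q=q^{-s}$. The second estimate
is the weak form of Mertens' formula
$\prod_{q\leq X}(1-1/q)^{-1}\sim e^\gamma\log X$.

\begin{theorem}[{\cite[Theorem 429]{HW}}]\label{mertens}
There is an absolute constant $M>0$ such that
\[
\prod_{q\leq X}\Big(1-\frac1q\Big)^{-1}\leq M\log X,\qquad X\geq2.
\]
\end{theorem}

We also recall that $1/x\leq\zeta(1+x)\leq1+1/x$ for $x>0$, by comparison with
an integral.

\section{Differences of Euler products}\label{euler}

For $X\geq1$, set
\[
w_\mu(X)=\Big(\int_0^\infty X^{-pu}\,d\mu(u)\Big)^{1/p}.
\]
For the standard measures this is a Gamma integral:
\begin{equation}\label{gamma}
w_{\mu_\alpha}(X)=\Big(1+\frac p2\log X\Big)^{-\frac{\alpha+1}{p}}.
\end{equation}

The first lemma expresses the familiar decay of the translates of a series whose
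first coefficients vanish. An estimate of this kind with $X=2$, taken from
\cite{BQS}, is used in \cite[Lemma 3.9]{GLQ}. We give the usual Poisson kernel
argument.

\begin{lemma}\label{decay}
Let $X\geq1$ and let $f(s)=\sum_{n\geq X}a_nn^{-s}$ belong to $\W$. Then
\[
\|f\|_{\Ap_\mu}\leq w_\mu(X)\,\|f\|_{\Hp}.
\]
\end{lemma}

\begin{proof}
Let $u>0$. For $\lambda\geq0$ we have
$e^{-\lambda}=\int_\R e^{-i\lambda\tau}\frac{d\tau}{\pi(1+\tau^2)}$. Taking
$\lambda=u\log(n/X)$ for each $n\geq X$ and summing, we get
\[
f_u=X^{-u}\int_\R X^{iu\tau}f_{iu\tau}\,\frac{d\tau}{\pi(1+\tau^2)}.
\]
Minkowski's inequality and \eqref{vertical} give
$\|f_u\|_{\Hp}\leq X^{-u}\|f\|_{\Hp}$. Insert this in \eqref{norm}.
\end{proof}

\begin{lemma}\label{key}
Let $\sigma>1/2$ and $X\geq1$, and put
$Z_X=\prod_{q\leq X}(1-q^{-2\sigma})^{-1}$. Then
\begin{equation}\label{lower}
\|\delta_\sigma\|_{(\Ap_{\mu,\infty})^*}\geq
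\frac{\zeta(2\sigma)^{1/p}-Z_X^{1/p}}{w_\mu(X)}.
\end{equation}
\end{lemma}

\begin{proof}
Consider the finite Euler product
\[
E_X(s)=\prod_{q\leq X}\big(1-q^{-\sigma-s}\big)^{-2/p},
\]
in which each factor is expanded as a binomial series. It belongs to $\W$ and
satisfies $E_X(\sigma)=Z_X^{2/p}$. By independence and Parseval's identity,
\[
\|E_X\|_{\Hp}^p=\prod_{q\leq X}\frac1{2\pi}\int_0^{2\pi}
\frac{d\theta}{|1-q^{-\sigma}e^{i\theta}|^{2}}=Z_X .
\]

Let $Y>X$. An integer $n\leq X$ has no prime factor larger than $X$, so $E_Y$ and
$E_X$ have the same coefficient at every such $n$, including $n=1$. Hence
$E_Y-E_X$ lies in $\Ap_{\mu,\infty}$. Lemma \ref{decay} and the triangle
inequality yield
\[
Z_Y^{2/p}-Z_X^{2/p}=(E_Y-E_X)(\sigma)\leq
\|\delta_\sigma\|_{(\Ap_{\mu,\infty})^*}\,w_\mu(X)\,
\big(Z_Y^{1/p}+Z_X^{1/p}\big).
\]
Divide by $w_\mu(X)\big(Z_Y^{1/p}+Z_X^{1/p}\big)$ and let $Y\to\infty$, so that
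$Z_Y\to\zeta(2\sigma)$.
\end{proof}

\section{Main result}\label{main}

\begin{theorem}[{\cite[Theorem 5.2]{GLQ}}]\label{MAIN}
Let $1\leq p<\infty$, $\alpha>-1$ and $a>1/2$, and write $\sigma=\Re s$. Then
\begin{align}
\|\delta_s\|_{(\Ap_{\alpha,\infty})^*}&\approx
\Big(\frac1{\sigma-1/2}\Big)^{\frac{\alpha+2}{p}}
&&\text{for }1/2<\sigma<a,\label{one}\\
\|\delta_s\|_{(\Ap_{\alpha})^*}&\approx
\Big(\frac{\sigma}{\sigma-1/2}\Big)^{\frac{\alpha+2}{p}}
&&\text{for }\sigma>1/2.\label{two}
\end{align}
The constants depend only on $p$ and $\alpha$, and in \eqref{one} also on $a$.
In particular, both norms are comparable to $(\sigma-1/2)^{-(\alpha+2)/p}$ as
$\sigma\to1/2^+$.
\end{theorem}

\begin{proof}
We may take $s=\sigma$. Put $\eps=\sigma-1/2$, and note that
$\sigma/(\sigma-1/2)\approx\max(1,1/\eps)$ and
$\|\delta_\sigma\|_{(\Ap_{\alpha,\infty})^*}\leq
\|\delta_\sigma\|_{(\Ap_{\alpha})^*}$.

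\smallskip
\emph{Lower estimates.} Let $M$ be the constant of Theorem \ref{mertens} and
set $\eps_0=1/(4M\log2)$. If $\eps\leq\eps_0$, define $X\geq2$ by
$\log X=1/(4M\eps)$. Then
\begin{equation}\label{choice}
Z_X\leq\prod_{q\leq X}\Big(1-\frac1q\Big)^{-1}\leq\frac1{4\eps},
\qquad\text{whereas}\qquad \zeta(2\sigma)\geq\frac1{2\eps}.
\end{equation}
Therefore \eqref{lower} and \eqref{gamma} give
\[
\|\delta_\sigma\|_{(\Ap_{\alpha,\infty})^*}\geq
\frac{2^{-1/p}-4^{-1/p}}{\eps^{1/p}}
\Big(\frac{p}{8M\eps}\Big)^{\frac{\alpha+1}{p}}
\approx\eps^{-\frac{\alpha+2}{p}}.
\]
If $\eps>\eps_0$, the right-hand sides of \eqref{one} and \eqref{two} are
bounded. It is then enough to test on $2^{-s}$ and on $1$, whose norms are at
most $1$. They give $\|\delta_\sigma\|_{(\Ap_{\alpha,\infty})^*}\geq2^{-a}$ for
$\sigma<a$, and $\|\delta_\sigma\|_{(\Ap_{\alpha})^*}\geq1$.

\smallskip
\emph{Upper estimates.} We average the Hardy space bound, as in
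\cite[Theorem 1]{BL}. If $P$ is a Dirichlet polynomial and $0<u\leq\eps/2$,
Theorem \ref{bayart} gives
\[
|P(\sigma)|^p=|P_u(\sigma-u)|^p\leq\zeta(1+\eps)\,\|P_u\|_{\Hp}^p .
\]
Integrating over $(0,\eps/2]$, we obtain, for any $\mu$ as in
Section \ref{spaces},
\begin{equation}\label{upper}
\|\delta_\sigma\|_{(\Ap_\mu)^*}^p\leq\frac{1+1/\eps}{\mu((0,\eps/2])}.
\end{equation}
The density of $\mu_\alpha$ is comparable to $u^\alpha$ on $(0,1/2]$, so
$\mu_\alpha((0,\eps/2])\gtrsim\min(1,\eps)^{\alpha+1}$. Thus
$\|\delta_\sigma\|_{(\Ap_\alpha)^*}^p\lesssim\max(1,1/\eps)^{\alpha+2}$. This is
the upper estimate in \eqref{two}, and it implies the one in \eqref{one}.
\end{proof}

\begin{remark}
The same proof works for every doubling measure. Write $V(r)=\mu((0,r])$ and
suppose that $V(2r)\leq DV(r)$ for all $r>0$. Let $\eps\leq\eps_0$, take $X$ as
above, and put $r=1/\log X=4M\eps$. Splitting $(r,\infty)$ into dyadic intervals,
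we find
\[
w_\mu(X)^p\leq V(r)\Big(1+\sum_{j\geq0}D^{j+1}e^{-2^j}\Big)\lesssim V(\eps).
\]
Since also $V(\eps)\leq DV(\eps/2)$, it follows from \eqref{lower},
\eqref{choice} and \eqref{upper} that
\[
\|\delta_s\|_{(\Ap_{\mu,\infty})^*}^p\approx\|\delta_s\|_{(\Ap_{\mu})^*}^p
\approx\frac1{\eps\,\mu((0,\eps])},\qquad 0<\eps=\Re s-\tfrac12\leq\eps_0,
\]
with constants depending only on $p$ and $D$.
\end{remark}

\end{document}
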